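# Brownian motion avoids thorns: a proof by halving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adelman, Burdzy and Pemantle proved that, under an integral condition on $f$, three-dimensional Brownian motion misses a random thorn of width $f(z)$ at height $z$. They also proved that the directions of missed thorns form a set of dimension 2 with positive probability. We give a short proof that uses one hitting estimate for a single direction and Markov's inequality. It needs weaker hypotheses, and shows that the critical width is $z\exp(-c\sqrt{\log z})$, up to the value of $c$.

## 1. Introduction

Let $B$ be Brownian motion in $\mathbb R^3$ started at $0$. Let $f:[0,\infty)\to[0,\infty)$ be nondecreasing, and positive on $(0,\infty)$. The *$f$-thorn* with axis $v\in S^2$ is
$$C_v=\{x\in\mathbb R^3:\ |x|\ge 1,\ |x\times v|\le f(|x\cdot v|)\}.$$
Its congruent copies are the sets $y+C_w$ with $y\in\mathbb R^3$ and $w\in S^2$. Brownian motion *avoids $f$-thorns* if almost surely its range misses one of these sets. Put
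$$A=\{v\in S^2:\ B[0,\infty)\cap C_v=\emptyset\},\qquad g(z)=z/f(z),$$
and write $\dim$ for Hausdorff dimension.

### Previous results

The best results I know of are those of Adelman, Burdzy and Pemantle [1]. Their main theorem is the following.

**Theorem A** ([1, Theorem 2.4]). *Suppose that $f$ and $g$ increase to infinity and that $g(1)\ge2$. Suppose that each circle centred on the $z$-axis and tangent to $|x|=f(z)$ lies in the region $|x|\le f(z)$. If*
$$\int_1^\infty\frac{dz}{z\log^2 g(z)}<\infty,\tag{1}$$
*then Brownian motion avoids $f$-thorns, and $\dim A=2$ with positive probability.*

They also showed that Brownian motion does not avoid $f$-thorns if $f(z)=z\exp(-c\sqrt{\log z})$ with $c$ small [1, Theorem 2.3]. They left open the gap between the two results.

The proof of Theorem A in [1], the only one I know, uses the second moment method. It therefore needs an accurate bound on the probability of missing two thorns at once. That bound takes four sections. It involves a Green function identity, a boundary Harnack lemma, gradient estimates obtained by coupling, and an integral inequality.

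### What is new

For $z>1$ define $\lambda(z)$ by
$$f(z)=z\exp\bigl(-\lambda(z)\sqrt{\log z}\bigr).$$

**Theorem 1.**

* **(a)** *If $\liminf_{z\to\infty}\lambda(z)>80$, then Brownian motion avoids $f$-thorns.*
* **(b)** *If $\lambda(z)\to\infty$ and $f(1)<1$, then $\dim A=2$ with positive probability.*
* **(c)** *If $\lambda(z)\le 1/3$ for all large $z$, then almost surely $B$ hits every congruent copy of the $f$-thorn.*

Parts (a) and (b) contain Theorem A. Indeed, under its hypotheses $f(1)\le 1/2$, and since $g$ increases,
$$\frac1{2\lambda(z)^2}=\frac{\log z}{2\log^2 g(z)}\le\int_{\sqrt z}^{z}\frac{dy}{y\log^2 g(y)}\longrightarrow0 .$$

Theorem 1 dispenses with the tangent circle condition, the monotonicity of $g$, and condition (1). For example, (a) applies if $f(z)=z\exp(-81\sqrt{\log z})$ for large $z$, although (1) then fails. Part (c) is [1, Theorem 2.3] with an explicit constant, and (a) shows that it is sharp up to that constant. I have not optimized the constants.

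### The method

We never consider two thorns at once. We watch the direction $B/|B|$ on the sphere and discard the axes that it approaches too closely. Stage $k$ uses an exclusion radius that is exponentially small in $k$, and we stop the stage before more than half of the remaining axes are lost. Some axis then survives all stages, by compactness.

It remains only to show that the radius does not shrink too fast, that is, that the stages are long. By Markov's inequality, stage $k$ has length $5k$ with conditional probability at least $1/2$.

The principle that covering a space takes logarithmically many hitting times comes from the cover time bounds of Matthews [4] and Zuckerman [7]. Keeping a fixed fraction of a surviving set at each step is a familiar device; see for instance Peres and Schlag [6]. The translation argument in Section 4 is from [1, Lemma 2.5]. Bounding dimension by intersecting with an independent random set is also standard [5], and is used in [1]. Here a randomly rotated Cantor set suffices.

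## 2. The hitting estimate

For $t\ge1$ let $\sigma_t=\frac12\int_1^t|B_r|^{-2}\,dr$. By Itô's formula, $\log|B_t|-\sigma_t$ is a continuous local martingale with quadratic variation $2\sigma_t$. If $\sigma$ were bounded, this local martingale would converge, contradicting $|B_t|\to\infty$. So $\sigma_t\to\infty$, and the law of large numbers for continuous local martingales gives
$$\sigma_t\sim\log|B_t|\qquad\text{a.s. as }t\to\infty.\tag{2}$$

The classical skew-product decomposition [3, §7.15] states that
$$B_t/|B_t|=\Theta_{\sigma_t},\qquad t\ge1,$$
where $\Theta$ is Brownian motion on $S^2$. With our normalization of $\sigma$, its generator is the spherical Laplacian $\Delta$. Let $(\mathcal F_s)$ be the usual right-continuous filtration of $\Theta$, and let $\mathbb P_\theta$ be its law when started at $\theta$.

For $v,\theta\in S^2$ and $\ell>0$ put
$$u_v(\theta)=-\log|\theta\times v|\in[0,\infty],\qquad \tau_{v,\ell}=\inf\{s\ge0:\ u_v(\Theta_s)\ge \ell\}.$$
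The following estimate is standard; compare [2, Lemma 2.1].

**Lemma 2.** *For all $v,\theta\in S^2$ and $\ell,t>0$,*
$$\mathbb P_\theta(\tau_{v,\ell}\le t)\le\frac{u_v(\theta)+t}{\ell},\qquad \mathbb E_\theta\,\tau_{v,\ell}\le \ell .$$

*Proof.* Write $\tau=\tau_{v,\ell}$. Both claims are trivial if $u_v(\theta)\ge\ell$, so assume $u_v(\theta)<\ell$. In terms of the angle $\varphi$ from $v$ we have $u_v=-\log\sin\varphi$. Hence, away from $\pm v$,
$$\Delta u_v=\frac1{\sin\varphi}\,\partial_\varphi(\sin\varphi\;\partial_\varphi u_v)=1 .$$
Dynkin's formula gives
$$\mathbb E_\theta\, u_v(\Theta_{\tau\wedge t})=u_v(\theta)+\mathbb E_\theta(\tau\wedge t).$$
The left side is at least $\ell\,\mathbb P_\theta(\tau\le t)$, which proves the first claim. It is also at most $\ell$, and letting $t\to\infty$ proves the second. ∎

## 3. The halving argument

**Proposition 3.** *Let $a:[1,\infty)\to\mathbb R$ be nondecreasing, with $a(x)\ge5x$. Let $\nu$ be a probability measure on a compact set $K\subset S^2$ such that*
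$$\nu\{v:\ u_v(\theta)>a(k)\}\le2^{-k}\qquad\text{for all }\theta\in S^2\text{ and all integers }k\ge1.\tag{3}$$
*Then almost surely there is $v\in K$ such that, for all large $t$,*
$$|B_t\times v|\ \ge\ |B_t|\exp\Bigl(-16\,a\bigl(\sqrt{\log|B_t|}\bigr)\Bigr).\tag{4}$$

*Proof.* **Step 1: the stages.** We construct stopping times $T_3\le T_4\le\cdots$ and compact sets $V_3\supset V_4\supset\cdots$ such that $V_k$ is determined by $\mathcal F_{T_k}$ and
$$\nu(V_k)\ge 8\cdot2^{-k}.\tag{5}$$
Start with $T_3=0$ and $V_3=K$. Given $T_k$ and $V_k$, put
$$V_k(t)=\{v\in V_k:\ u_v(\Theta_s)\le16\,a(k)\text{ for all }s\in[T_k,T_k+t)\},\qquad t\ge0 .$$
These sets are compact and decrease in $t$, and $V_k(0)=V_k$. Because the time interval is half-open, $t\mapsto\nu(V_k(t))$ is left-continuous. So we may define
$$D_k=\max\{t\in[0,5k]:\ \nu(V_k(t))\ge\tfrac12\nu(V_k)\},\qquad T_{k+1}=T_k+D_k,\qquad V_{k+1}=V_k(D_k).$$
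Then (5) holds for $k+1$. Since $\{D_k\ge t\}\in\mathcal F_{T_k+t}$, the time $T_{k+1}$ is a stopping time, and $V_{k+1}$ is determined by $\mathcal F_{T_{k+1}}$.

**Step 2: the stages are long.** Condition on $\mathcal F_{T_k}$ and write $\theta=\Theta_{T_k}$. By (3) and (5), the points $v$ with $u_v(\theta)>a(k)$ have total mass at most $\nu(V_k)/8$. By the strong Markov property and Lemma 2, any other $v\in V_k$ fails to lie in $V_k(5k)$ with probability at most
$$\frac{a(k)+5k}{16\,a(k)}\le\frac18 .$$
Integrating over $v$ gives
$$\mathbb E\bigl[\nu\bigl(V_k\setminus V_k(5k)\bigr)\bigm|\mathcal F_{T_k}\bigr]\le\tfrac14\nu(V_k).$$
If $D_k<5k$, this lost mass exceeds $\frac12\nu(V_k)$. So Markov's inequality gives
$$\mathbb P(D_k=5k\mid\mathcal F_{T_k})\ge\tfrac12,\qquad\text{and hence}\qquad \mathbb E[D_k\mid\mathcal F_{T_k}]\ge \tfrac52k .$$

The martingale $M_n=\sum_{k=3}^{n-1}\bigl(D_k-\mathbb E[D_k\mid\mathcal F_{T_k}]\bigr)$ has $k$th increment bounded by $5k$. Azuma's inequality gives $\mathbb P(|M_n|>\varepsilon n^2)\le2e^{-\varepsilon^2n/50}$, so $M_n=o(n^2)$ almost surely. Therefore
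$$\liminf_{n\to\infty}T_n/n^2\ge5/4\qquad\text{a.s.}\tag{6}$$

**Step 3: a surviving axis.** The compact sets $V_k$ are nested and nonempty, so they have a common point $v$. By (6), each $t\ge1$ satisfies $T_k\le\sigma_t<T_{k+1}$ for some $k$, and $k\to\infty$ as $t\to\infty$. By (2) and (6), $k\le\sqrt{\log|B_t|}$ for large $t$. Since $v\in V_{k+1}$,
$$\log\frac{|B_t|}{|B_t\times v|}=u_v(\Theta_{\sigma_t})\le16\,a(k)\le16\,a\bigl(\sqrt{\log|B_t|}\bigr).$$
This is (4). ∎

## 4. Avoidance: proof of Theorem 1(a)

In proving (a) and (b) we may replace $f(z)$ by its right limit $f(z+)$. This enlarges the thorns, makes them closed, and does not decrease $\liminf\lambda$. In (b) the new function satisfies $f(0)<1$, which is all we need from the assumption $f(1)<1$. The events below asserting that some thorn is missed are then projections of Borel sets, so they are measurable after completion.

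Let $\nu$ be the uniform probability measure on $K=S^2$, and let $a(x)=5x$. For $0<r\le1$,
$$\nu\{v:|\theta\times v|<r\}=1-\sqrt{1-r^2}\le r^2,$$
so (3) holds. Proposition 3 shows that almost surely some $v$ satisfies
$$|B_t\times v|\ge|B_t|\,e^{-80\sqrt{\log|B_t|}}>f(|B_t|)\ge f(|B_t\cdot v|)$$
for all large $t$. Thus $B_t\notin C_v$ for all large $t$.

Let $G_n$ be the event that $B[n,\infty)$ misses some congruent copy of the thorn. These events increase in $n$, and we have just shown that their union has probability 1. On the other hand, $B_{n+\cdot}-B_n$ is a Brownian motion and the family of copies is translation invariant. So $\mathbb P(G_n)=\mathbb P(G_0)$ for all $n$, and hence $\mathbb P(G_0)=1$. ∎

## 5. Dimension: proof of Theorem 1(b)

We apply Proposition 3 to a Cantor set $K$ of box dimension zero.

**Step 1: the Cantor set.** For $x\ge1$ put
$$b(x)=\max\Bigl\{5,\ \tfrac1{17}\inf_{z\ge \exp(x^2)}\lambda(z)\Bigr\},\qquad a(x)=x\,b(x).$$
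Then $b$ is nondecreasing and tends to infinity, and
$$16\,a(\sqrt{\log z})<\lambda(z)\sqrt{\log z}\qquad\text{for all large }z.\tag{7}$$

Let $r_k=e^{-a(k)/2}$. Since $a(1)\ge5$ and $a(k+1)-a(k)\ge5$, we have $r_1\le1/12$ and $r_{k+1}\le r_k/12$. Let $K$ be the compact set of points
$$(\cos\phi,\sin\phi,0),\qquad \phi=\sum_{k\ge1}\xi_kr_k,\quad \xi_k\in\{0,1\}.$$
Let $\nu$ be the law of this point when the $\xi_k$ are independent fair bits.

Distances on $S^2$ in this section are angular. Fixing $\xi_1,\dots,\xi_k$ splits $K$ into $2^k$ pieces of mass $2^{-k}$. Each piece has diameter at most $r_k$, and distinct pieces are at distance at least $r_k/2$.

The set $\{v:u_v(\theta)>a(k)\}=\{v:|\theta\times v|<r_k^2\}$ consists of two antipodal caps, each of diameter at most $\pi r_k^2<r_k/2$. As $K$ has diameter less than 1, it meets at most one of the caps, and that cap meets at most one piece. So (3) holds. By Proposition 3 and (7), exactly as in Section 4,
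$$\text{almost surely there is }v\in K\text{ with }B_t\notin C_v\text{ for all large }t.\tag{8}$$

**Step 2: $A$ meets $K$ with positive probability.** The complement of $C_v$ is open and contains $0$. It is also connected, being the union of the open unit ball and the connected set $\{x:|x\times v|>f(|x\cdot v|)\}$, which overlap because $f(0)<1$.

Let $\mathcal H$ be the countable set of compactly supported polygonal paths $h:[0,\infty)\to\mathbb R^3$ with $h(0)=0$ whose finitely many vertices have rational times and positions.

Suppose that $B[n,\infty)$ misses $C_v$ for some integer $n\ge1$. Choose a continuous path $\gamma:[0,n]\to\mathbb R^3\setminus C_v$ from $0$ to $B_n$. It stays at positive distance from $C_v$. The function $\gamma-B$ vanishes at $0$ and $n$, so it is a uniform limit of elements of $\mathcal H$ supported in $[0,n]$. Hence, for some $h\in\mathcal H$, the whole path $B+h$ misses $C_v$.

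By (8) and countability, there is a deterministic $h\in\mathcal H$ such that, with positive probability, $B+h$ misses some $C_v$ with $v\in K$. Since $h'\in L^2[0,\infty)$, the Cameron–Martin theorem says that $B+h$ and $B$ have equivalent laws. Therefore
$$p:=\mathbb P(A\cap K\ne\emptyset)>0 .$$

**Step 3: a random rotation.** Let $Q$ be a uniformly distributed rotation, independent of $B$. We claim that for every fixed $E\subset S^2$,
$$\dim E<2\quad\Longrightarrow\quad QK\cap E=\emptyset\ \text{ a.s.}\tag{9}$$

Fix $\beta$ with $\dim E<\beta<2$. Since $a(k)/k\to\infty$, the least $k$ with $r_k\le\varepsilon$ is $o(\log(1/\varepsilon))$ as $\varepsilon\to0$. Thus $K$ is covered by $2^k=\varepsilon^{-o(1)}$ sets of diameter at most $\varepsilon$. So there is a constant $c_\beta$ such that, for every $\varepsilon>0$, the $\varepsilon$-neighbourhood of $K$ has normalized area at most $c_\beta\varepsilon^\beta$.

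This area equals the probability that $QK$ meets a given cap of radius $\varepsilon$. We can cover $E$ by caps of radii $\varepsilon_i$ with $\sum_i\varepsilon_i^\beta$ arbitrarily small, so a union bound proves (9).

The law of $A$ is rotation invariant, so $\mathbb P(A\cap QK\neq\emptyset)=p>0$. By Fubini's theorem, there is an event of positive probability on which $\mathbb P(A\cap QK\ne\emptyset\mid B)>0$. On that event $\dim A=2$, by (9). ∎

This completes the proof of Theorem A.

## 6. The converse: proof of Theorem 1(c)

This is the usual union bound for cover times. For each $n$ choose a set $N_n\subset S^2$ of $O(e^{2n})$ points such that every point of $S^2$ is within distance $e^{-n}$ of $N_n$.

By Lemma 2 and Markov's inequality, $\mathbb P_\theta(\tau_{w,n}>2n)\le1/2$ for all $\theta$ and $w$. Applying the Markov property on $3n$ consecutive intervals of length $2n$ gives
$$\mathbb P\bigl(|\Theta_s\times w|>e^{-n}\text{ for all }s\in[n^2,7n^2]\bigr)\le8^{-n}.$$
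Since $e^2<8$, these probabilities are summable over $w\in N_n$ and $n\ge1$. By Borel–Cantelli, almost surely, for all large $n$ and every $v\in S^2$ there is $s\in[n^2,7n^2]$ with
$$|\Theta_s\times v|\le2e^{-n}\le2e^{-\sqrt{s/7}}.$$

By (2), it follows that almost surely every $v$ admits times $t_n\to\infty$ with
$$|B_{t_n}\times v|\le|B_{t_n}|\exp\Bigl(-\sqrt{\tfrac18\log|B_{t_n}|}\Bigr).$$
Given any $y\in\mathbb R^3$, put $x_n=B_{t_n}-y$ and $z_n=|x_n\cdot v|$. Then $z_n\sim|B_{t_n}|\to\infty$, and
$$|x_n\times v|\le|y|+|B_{t_n}\times v|=o\bigl(z_n\,e^{-\frac13\sqrt{\log z_n}}\bigr).$$
For large $n$ we therefore have $|x_n|\ge1$ and $|x_n\times v|\le f(z_n)$. That is, $B_{t_n}\in y+C_v$. ∎
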